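# Lagrange's theorem for nilpotent finite flat group schemes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that a finite locally free group scheme of order $n$ and nilpotency class at most $c$, over any base, is killed by $n$ times an explicit constant depending only on $c$. We also prove that every point $g$ of an arbitrary group scheme of order $n$ satisfies $(g-1)(g^2-1)\cdots(g^n-1)=0$ in the group algebra. Together, these bound the exponent of a group scheme of $p$-power order in terms of the additive order of the ideal cutting out its nilpotent locus.

**Contents.** 1. Introduction. 2. Conventions. 3. Words in nilpotent groups. 4. An analogue of a result of Deligne. 5. Group schemes that need not be nilpotent.

## 1. Introduction

This article concerns the exponent of a finite flat group scheme that is not assumed to be commutative.

In the commutative case, Deligne showed that a group scheme of order $n$ is killed by $n$ [TO, §1]. Madapusi and Mondal have since classified all such group schemes of $p$-power order over $p$-adic bases by perfect $F$-gauges [MM, Theorem A]. That classification is additive in nature. Without commutativity, even the analogue of Lagrange's theorem is delicate: Grothendieck asked in [SGA3] whether every finite locally free group scheme is killed by its order.

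### 1.1. Nilpotent group schemes

For a prime $p$ and an integer $c\ge 2$, set
$$
a(p,c)=\Big\lfloor \frac{c-1}{p-1}\Big\rfloor,\qquad b(p,c)=\min\big(a(p,c),\,1+\lfloor\log_pc\rfloor\big).
$$
Put $d(p,c)=a(p,c)+b(p,c)$ for odd $p$, and $d(2,c)=a(2,c)+b(2,c)+1$. Note that $d(p,c)=0$ when $p>c$.

**Theorem A** (Lagrange for nilpotent group schemes, Theorem 4.2.1). *Let $G$ be a finite locally free group scheme of order $n$ over any ring, nilpotent of class at most $c$, where $c\geq 2$. Then $G$ is killed by*
$$
n\prod_{p\mid n,\ p\le c}p^{\,d(p,c)}.
$$

**Remark 1.1.1.** The extra factor is bounded independently of $n$ and of the base. In particular, it does not depend on the characteristic or on the length of an Artin base. If $n=p^N$ and $c\le N$, which holds for all abstract groups of this order, the bound is at most $2pN\cdot n^{1+1/(p-1)}$.

**Remark 1.1.2.** Grothendieck's question has a positive answer over reduced rings [SGA3]. Schoof [Sc] settled it over Artin local rings with $\mathfrak m^p=p\mathfrak m=0$. Torti [To] treated deformations of an explicit family of noncommutative special fibers. A counterexample of order $4$ in mixed characteristic was announced in 2026; we make no use of it.

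When every prime dividing $n$ exceeds $c$, Theorem A also follows from Deligne's theorem and the Lazard correspondence [La]. Its content is in the range $p\le c$, where that correspondence is unavailable.

### 1.2. Arbitrary group schemes

**Theorem B** (A factorial identity, Theorem 5.1.1). *Let $G$ be finite locally free of order $n$ over a ring $R$, and let $g\in G(R)$. Then*
$$
(g-1)(g^2-1)\cdots(g^n-1)=0
$$
*in the group algebra of $G$.*

Write $\mathfrak n_c(G)\subset R$ for the smallest ideal modulo which $G$ is nilpotent of class at most $c$.

**Theorem C** (Theorem 5.2.1). *Let $G$ have order $p^N$, and suppose that $p^e\,\mathfrak n_c(G)=0$ for some $c\ge2$ and $e\ge0$. Then $G$ is killed by $p^{N+e+r}$, where*
$$
r=\max\big(d(p,c),\lceil\log_p(N+1)\rceil\big).
$$

**Remark 1.2.1.** These results fall short of a solution of Grothendieck's problem, and they are much narrower than the classification in [MM]. We do not decide whether group schemes over $\mathbb F_p$-algebras are always killed by their order. We do not determine the best exponent over general rings, and we do not claim that $d(p,c)$ is optimal.

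### 1.3. Strategy of the proof of Theorem A

Deligne's argument multiplies all the points of a commutative group scheme together by means of a norm, and compares the result with its translate by $g$. In a nilpotent group, one would like to replace the product by $\exp(\sum\log y_i)$ and the translation by $y\mapsto\exp(\log y+\log g)$. Neither expression makes sense when $p\le c$.

We show that both become group words after inserting powers of $p$ that do not depend on $n$. The first word is then symmetric, so it can be evaluated on the family of all points of $G$. The second is an automorphism of the scheme underlying $G$, which is all that the comparison needs. The logarithms serve only to produce identities in a free nilpotent group. No Lie ring structure is placed on $G$.

## 2. Conventions

Base rings are commutative, and *finite flat* means finite locally free. A group scheme $G$ over $R$ is **killed by** $m$, or **nilpotent of class at most** $c$, if $G(R')$ has this property for every $R$-algebra $R'$.

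For $G=\operatorname{Spec}A$ finite flat, the **group algebra** is $A^\vee=\operatorname{Hom}_R(A,R)$ with the convolution product. It contains $G(R)$ as a subgroup of its units.

The ideal $\mathfrak n_c(G)$ is generated by the coefficients of the difference of two maps $A\to A^{\otimes(c+1)}$: pullback along the iterated commutator, and pullback along the constant map to the identity. Its formation commutes with base change. We normalize the $p$-adic valuation by $v(p)=1$.

## 3. Words in nilpotent groups

Fix $p$ and $c\ge2$, and write $a=a(p,c)$ and $b=b(p,c)$.

### 3.1. The Magnus embedding

Let $F_r$ be the free nilpotent pro-$p$ group of class $c$ on $y_1,\dots,y_r$. Let $T_r$ be the free associative $\mathbb Z_p$-algebra on $t_1,\dots,t_r$, modulo terms of degree greater than $c$. We use two classical results of Magnus and Witt [MKS, Chapter 5], in their $p$-completed form:

1. The assignment $y_i\mapsto1+t_i$ embeds $F_r$ in $T_r^\times$. For $j\le c$, taking degree $j$ terms identifies $\gamma_jF_r/\gamma_{j+1}F_r$ with the degree $j$ part of the free Lie $\mathbb Z_p$-algebra on the $t_i$.
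2. The free Lie algebra is a direct summand, as a module, of the free associative algebra.

Set $Y_i=\log(1+t_i)$, and let $\mathfrak f_r\subset T_r[1/p]$ be the Lie $\mathbb Q_p$-algebra generated by the $Y_i$. All logarithms and exponentials here are finite sums.

**Lemma 3.1.1.** *We have $F_r=T_r\cap\exp(\mathfrak f_r)$.*

*Proof.* By the Baker–Campbell–Hausdorff formula, $\exp(\mathfrak f_r)$ is a closed group containing the $y_i$. Hence it contains $F_r$.

Conversely, suppose that $u\in T_r\cap\exp(\mathfrak f_r)$ and that $u-1$ has no terms of degree less than $j$. Its degree $j$ term equals that of $\log u$. The substitution $t_i\mapsto Y_i$ is a filtered automorphism of $T_r[1/p]$ inducing the identity on the associated graded. So this term is a homogeneous Lie polynomial in the $t_i$ over $\mathbb Q_p$.

The term also lies in $T_r$. By (2) and (1), it is the degree $j$ term of some $w\in\gamma_jF_r$. Replace $u$ by $uw^{-1}$ and increase $j$. After $c$ steps we reach $1$. ∎

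**Remark 3.1.2** (Evaluation of words). Let $\Gamma$ be a group of class at most $c$ killed by a power of $p$. Its finitely generated subgroups are finite $p$-groups. Each $w\in F_r$ therefore defines a map $\Gamma^r\to\Gamma$, naturally in $\Gamma$. If a group scheme $G$ has these two properties, then $w$ defines a morphism $G^r\to G$.

A substitution of words is a homomorphism $F_r\to F_s$. It extends to an algebra map $T_r[1/p]\to T_s[1/p]$ commuting with $\exp$ and $\log$. Identities between composites of words can thus be checked with these series.

### 3.2. Two integral words

We write $x,y$ for the generators of $F_2$, and $X,Y$ for their logarithms.

**Proposition 3.2.1.** *For every $n\ge1$, the elements*
$$
\alpha(x,y)=\exp(Y+p^aX),\qquad \Phi(y_1,\dots,y_n)=\exp\big(p^b(Y_1+\dots+Y_n)\big)
$$
*belong to $F_2$ and $F_n$, respectively.*

*Proof.* By Lemma 3.1.1, it suffices to show that their coefficients are integral. Put $\rho=1/(p-1)$. For a linear combination of monomials $w$ in the $t_i$, set
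$$
\nu\Big(\sum_w\lambda_ww\Big)=\min_w\big(v(\lambda_w)+\rho\deg w\big).
$$
Then $\nu(uu')\ge\nu(u)+\nu(u')$. Since $v(k)\le v(k!)\le(k-1)\rho$ for $k\ge1$, we have $\nu(Y_i)\ge\rho$.

The difference $\exp(Y+p^aX)-\exp(Y)$ is a sum of terms $u_1\cdots u_k/k!$. Each $u_i$ is $Y$ or $p^aX$, and at least one is $p^aX$. Such a term has
$$
\nu\ \ge\ a+k\rho-(k-1)\rho\ =\ a+\rho.
$$
A coefficient of degree $j\le c$ in the difference thus has valuation at least $a-(c-1)\rho>-1$, and so is integral. As $\exp(Y)=y$ is integral, so is $\alpha$.

If $b=a$, the same estimate applies to $\Phi-1$. Otherwise $b=1+\lfloor\log_pc\rfloor$. The denominators in $Y_i$ are integers at most $c$, so $p^b\sum Y_i\in pT_n$. Its exponential is integral because $p^k/k!\in\mathbb Z_p$. ∎

Set $\varepsilon=2$ if $p=2$ and $\varepsilon=1$ otherwise, so that $\varepsilon p^{a+b}=p^{d(p,c)}$. Put $\Psi=\Phi^\varepsilon$.

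**Lemma 3.2.2.** *The words $\Phi$ and $\Psi$ are invariant under permutations of their variables, and the following identities hold:*

1. $\alpha(x^{-1},\alpha(x,y))=y$;
2. $\alpha(x,1)=x^{p^a}$;
3. $\Phi(y_1^{-1},\dots,y_n^{-1})=\Phi(y_1,\dots,y_n)^{-1}$;
4. $\Psi\big(\alpha(x,y_1),\dots,\alpha(x,y_n)\big)=\alpha\big(x^{\varepsilon p^bn},\Psi(y_1,\dots,y_n)\big)$.

*Proof.* Take logarithms, using Remark 3.1.2. In (4), both sides have logarithm
$$
\varepsilon p^b\sum_iY_i+\varepsilon p^{a+b}nX.
$$
The other assertions are immediate. ∎

## 4. An analogue of a result of Deligne

### 4.1. Evaluating symmetric maps

We recall the norm construction of Grothendieck and Deligne [SGA4, Exposé XVII, §6.3] in the form that we need.

**Construction 4.1.1.** Let $Z=\operatorname{Spec}A$, with $A$ free of rank $n\ge1$ over $R$. The image $L$ of the antisymmetrizer
$$
\sum_{s\in S_n}\operatorname{sgn}(s)\,s:\ A^{\otimes n}\to A^{\otimes n}
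$$
is free of rank one. Multiplication by a symmetric tensor commutes with the antisymmetrizer, so it acts on $L$ by a scalar. This gives an $R$-algebra map $(A^{\otimes n})^{S_n}\to R$.

If $f:Z^n\to W$ is an $S_n$-invariant morphism to an affine $R$-scheme, then $f^*$ takes values in $(A^{\otimes n})^{S_n}$. Composing, we obtain a point
$$
f[Z]\in W(R).
$$

**Lemma 4.1.2.** *For every morphism $h:W\to W'$ of affine $R$-schemes and every $R$-automorphism $\sigma$ of $Z$, we have*
$$
(h\circ f)[Z]=h(f[Z]),\qquad (f\circ\sigma^{\times n})[Z]=f[Z].
$$

*Proof.* The first formula is clear. For the second, $(\sigma^*)^{\otimes n}$ preserves $L$. It conjugates multiplication by a symmetric tensor $u$ into multiplication by $(\sigma^*)^{\otimes n}u$. Conjugate endomorphisms of a free module of rank one are equal. ∎

**Lemma 4.1.3.** *Let $R$ be Artin local of residue characteristic $p$, and let $G=\operatorname{Spec}A$ be connected and finite flat over $R$. Then $g-1$ is nilpotent in $R'\otimes_RA^\vee$ for every $g\in G(R')$, and $G$ is killed by a power of $p$.*

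*Proof.* The ring $A$ is Artin local, so its augmentation ideal $I$ is nilpotent. For the universal point $g\in G(A)$, the element $g-1$ lies in $I\otimes_RA^\vee$, and hence is nilpotent. Since $p$ is also nilpotent, the binomial theorem gives $g^{p^M}=1$ for large $M$. Both assertions pass to arbitrary points by base change. ∎

### 4.2. The main theorem

**Theorem 4.2.1.** *Theorem A holds.*

*Proof.* We first reduce to the setting of Lemma 4.1.3. The group scheme descends to a finite flat group scheme over a finitely generated subring of $R$. The descended group still has class at most $c$, since this is a condition on the vanishing of coefficients. So we may assume that $R$ is Noetherian.

The conclusion is also a vanishing of coefficients, and $R$ embeds in the product of the rings $R/\mathfrak m^j$, for $\mathfrak m$ maximal and $j\geq 1$. We may therefore assume that $R$ is Artin local.

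In residue characteristic zero, $G$ is étale, and the usual theorem of Lagrange applies. In residue characteristic $p$, consider the connected–étale sequence
$$
1\to G^0\to G\to G^{\text{ét}}\to1,
$$
in which $G^0$ has $p$-power order [Ta, §3.7]. Raising to the power $|G^{\text{ét}}|$ carries $G$ into $G^0$. It thus suffices to treat a nontrivial connected $G$, and to show that it is killed by $np^{d(p,c)}$.

By Lemma 4.1.3 and Remark 3.1.2, the words $\alpha$, $\Phi$ and $\Psi$ define morphisms on $G$. Fix an $R$-algebra $R'$ and a point $g\in G(R')$, and work over $R'$.

Apply Lemma 4.1.2 to the inversion automorphism of the scheme $G$. By Lemma 3.2.2(3), we get $\Phi[G]=\Phi[G]^{-1}$. If $p$ is odd, this forces $\Phi[G]=1$, because $G(R')$ is killed by a power of $p$. If $p=2$, it gives $\Phi[G]^2=1$. In both cases,
$$
\Psi[G]=1.
$$

By Lemma 3.2.2(1), the map $\sigma:y\mapsto\alpha(g,y)$ is an automorphism of the scheme $G$. Lemma 4.1.2 and parts (4) and (2) of Lemma 3.2.2 now give
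$$
1=\Psi[G]=(\Psi\circ\sigma^{\times n})[G]
=\alpha\big(g^{\varepsilon p^bn},\Psi[G]\big)
=\alpha\big(g^{\varepsilon p^bn},1\big)
=g^{\varepsilon p^{a+b}n}.
$$
The last exponent is $np^{d(p,c)}$. ∎

## 5. Group schemes that need not be nilpotent

### 5.1. A factorial identity

**Theorem 5.1.1.** *Theorem B holds.*

*Proof.* Write $G=\operatorname{Spec}A$. Let $\chi(T)=\sum_{i=0}^n\chi_iT^i\in R[T]$ be the characteristic polynomial of left multiplication by $g$ on $A^\vee$, so that $\chi_n=1$. Applying the Cayley–Hamilton identity to $1\in A^\vee$ gives
$$
\sum_i\chi_ig^i=0.
$$

For $j\ge0$, the $j$-th power map is an endomorphism of the scheme $G$. It induces an $R$-linear endomorphism of $A^\vee$ taking each point $h$ to $h^j$. Applying this endomorphism to the relation above, we find that $\chi(g^j)=0$ for every $j\ge0$.

Now work in the commutative subalgebra $R[g]\subset A^\vee$, and set
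$$
P(T)=\prod_{i=0}^{n-1}(T-g^i)=\sum_jP_jT^j.
$$
Since $P(g^i)=0$ for $0\le i<n$, we have
$$
0=\sum_jP_j\,\chi(g^j)=\sum_i\chi_i\,P(g^i)=P(g^n).
$$
The right side is $g^{n(n-1)/2}\prod_{j=1}^n(g^j-1)$, and $g$ is a unit. ∎

**Corollary 5.1.2.** *In the setting of Lemma 4.1.3, suppose that $G$ has order $n=p^N$ and that $p^s\ge N+1$. Then $G\otimes_RR/p$ is killed by $p^{N+s}$.*

*Proof.* Let $g$ be a point with values in an $R/p$-algebra. If $j=p^ku$ with $p\nmid u$, then
$$
g^j-1=(g-1)^{p^k}(1+g+\dots+g^{u-1})^{p^k}.
$$
The second factor is a unit, as $g-1$ is nilpotent. Moreover,
$$
\sum_{j=1}^np^{v(j)}=n+Nn\Big(1-\frac1p\Big)\le n(N+1).
$$
By Theorem 5.1.1, we conclude that $g^{p^{N+s}}-1=(g-1)^{p^{N+s}}=0$. ∎

### 5.2. Combining the two bounds

**Theorem 5.2.1.** *Theorem C holds.*

*Proof.* The reductions at the start of the proof of Theorem 4.2.1 preserve the condition $p^e\mathfrak n_c(G)=0$. Passing to $G^0$ can only decrease $N$, and hence $r$. So we may assume that $R$ is Artin local of residue characteristic $p$ and that $G=\operatorname{Spec}A$ is connected.

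Let $g\in G(R')$, and put $H=R'\otimes_RA^\vee$ and $\mathfrak n=\mathfrak n_c(G)$. Write
$$
g^{p^{N+r}}=1+u\in H.
$$
Theorem 4.2.1, applied over $R/\mathfrak n$, gives $u\in\mathfrak nH$. Corollary 5.1.2 gives $u\in pH$. Therefore $u^j\in p^{j-1}\mathfrak nH$ for all $j\ge1$.

For $1\le j\le p^e$, we have
$$
v\binom{p^e}{j}=e-v(j)\ge e-(j-1).
$$
Hence every term of $(1+u)^{p^e}-1=\sum_{j\ge1}\binom{p^e}{j}u^j$ lies in $p^e\mathfrak nH=0$. ∎
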